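\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\renewcommand{\thesection}{\Roman{section}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.} }{\hfill$\Box$\par\medskip}
\newcommand{\h}{\mathfrak h}
\newcommand{\Fb}{\mathcal F_b}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\Sm}{\mathcal S}
\newcommand{\HS}{\mathcal L^2}
\newcommand{\HSs}{\mathcal L^2_{\mathrm s}}
\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Diagonalizing Quadratic Bosonic Operators\\ by a Convexity Inequality}
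\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Bach and Bru that the
Brockett--Wegner flow diagonalizes quadratic boson Hamiltonians whose
one-particle energy may be unbounded and gapless. The decay of the off-diagonal
term follows from Taylor's formula, applied to a scalar function with
non-negative third derivative. The proof also gives global existence of the flow
under a weaker hypothesis, and an explicit decay bound.

\medskip\noindent
Mathematics Subject Classification: 81Q10, 47D06.

\noindent
Keywords and Phrases: Quadratic operators, Bogoliubov transformations,
Brockett--Wegner flow.
\end{abstract}

\tableofcontents

\section{Introduction}

A Hamiltonian that is quadratic in boson creation and annihilation operators
should be unitarily equivalent, up to a constant, to the Hamiltonian of free
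quasi-particles. In infinite dimensions this requires hypotheses, and the
delicate case is that of a one-particle energy with no gap above zero. Bach and
Bru \cite{BB} were the first to treat it in general. They follow the flow
$\partial_tH_t=[H_t,[H_t,N]]$ of Brockett \cite{Brockett} and Wegner
\cite{Wegner}, where $N$ is the particle number, and they prove that it
converges to an operator that commutes with $N$ and is unitarily equivalent to
$H_0$.

The crux is to show that the coefficient $B_t$ of the pair creation term in
$H_t$ has a Hilbert--Schmidt norm that is integrable in time. In \cite{BB} this
is the outcome of a long chain of estimates on negative powers of the
time-dependent one-particle energy $\Omega_t$. We replace the chain by two
observations.
\begin{itemize}
\item[(a)] The block matrix $\A_t$ of the coefficients of $H_t$ evolves by
congruence, so it remains positive. This gives global existence, and it settles
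the case with a gap.
\item[(b)] If $\partial_tz_t=2\Omega_tz_t$, then $\partial_t^3\|z_t\|^2$ is an
expectation value of $\A_t$. Hence $\|z_t\|^2$ lies above its Taylor polynomial
of degree two. This settles the gapless case.
\end{itemize}
Both are computations with bounded operators. Gr\"onwall's lemma then removes a
cutoff in the energy and a cutoff in the particle number. Besides these we use
only the Picard--Lindel\"of theorem, the spectral theorem and the elementary
properties of Fock space. No result of \cite{BB} is assumed, and we need neither
Shale's theorem nor the theory of non-autonomous equations with unbounded
generators.

Section \ref{sec:diag} states the theorem and discusses earlier work. Section
\ref{sec:flow} divides it into a one-particle statement and a Fock space
statement, which are proved in Sections \ref{sec:one} and \ref{sec:fock}. The
appendix contains two supplementary proofs.

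\section{Diagonalization of Quadratic Boson Hamiltonians}\label{sec:diag}

\subsection{Quadratic Operators and Hypotheses}

Let $\h$ be a separable complex $L^2$-space, with scalar product antilinear in
the first argument. For an operator $Y$ on $\h$ put $\bar Yf:=\overline{Y\bar f}$
and $Y^\top:=\bar Y^*$. We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for
the operator, trace and Hilbert--Schmidt norms, $\HS$ for the Hilbert--Schmidt
class, and $\HSs:=\{B\in\HS:B=B^\top\}$. Note that $B^*=\bar B$ for $B\in\HSs$.
The hypotheses are those of \cite{BB}, with the same labels.
\begin{itemize}
\item[A1:] $\Omega_0=\Omega_0^*\ge0$, possibly unbounded.
\item[A2:] $B_0\in\HSs$.
\item[A3:] $\Omega_0\ge4B_0(\Omega_0^\top)^{-1}\bar B_0$.
\item[A4:] $\Omega_0^{-1/2}B_0\in\HS$.
\item[A5:] $\one>4B_0(\Omega_0^\top)^{-2}\bar B_0$, and
$\Omega_0^{-1-\varepsilon}B_0\in\HS$ for some $\varepsilon>0$.
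\item[A6:] $\Omega_0\ge4B_0(\Omega_0^\top)^{-1}\bar B_0+\mu$ for some $\mu>0$.
\end{itemize}
Negative powers are taken on the orthogonal complement of the kernel, and it is
part of each condition that they can be applied. The inequalities are between
quadratic forms, on $D(\Omega_0)$ for A3 and A6. The one in A5 is strict on every
non-zero vector. Since $B_0\in\HS$, Condition A5 survives a decrease of
$\varepsilon$, so we assume $\varepsilon\le1$.

On the boson Fock space $\Fb$ over $\h$ let $a(f)$ and $a^*(f)$ be the
annihilation and creation operators, $\dG(\Omega)$ the second quantization of
$\Omega$, and $N:=\dG(\one)$. For $B\in\HSs$ put
\[
Q^*(B):=\sum_{k,\ell}B_{k\ell}\,a_k^*a_\ell^*,\qquad
Q(B):=\sum_{k,\ell}\overline{B_{k\ell}}\,a_ka_\ell ,
\]
where the indices refer to a real orthonormal basis. On $n$-particle vectors,
$Q^*(B)$ is $\sqrt{(n+1)(n+2)}$ times the symmetrized tensor product with the
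kernel of $B$. Therefore
\begin{equation}\label{sector}
\text{$Q^*(B)$ and $Q(B)$ have norm at most $(n+2)\|B\|_2$ between the sectors
$n$ and $n+2$.}
\end{equation}
Let $\D$ be the span of the vacuum and of the symmetrized products of vectors in
$D(\Omega_0)$.

\begin{proposition}[Self-adjointness]\label{prop:sa}
If $\Omega$ is self-adjoint on $D(\Omega_0)$, $B\in\HSs$ and $C\in\mathbb R$,
then $\dG(\Omega)+Q^*(B)+Q(B)+C$ is essentially self-adjoint on $\D$.
\end{proposition}
This is known \cite{Berezin,BD}; a proof is included in Section \ref{app:sa}. We
denote the closure by $H(\Omega,B,C)$, fix $C_0\in\mathbb R$, and set
$H_0:=H(\Omega_0,B_0,C_0)$.

A \emph{Bogoliubov transformation} is a unitary operator $U$ on $\Fb$ such that
\begin{equation}\label{bog}
Ua(f)U^*=a(u^*f)+a^*(v^\top\bar f)\quad\text{on }D(N^{1/2}),\qquad f\in\h,
\end{equation}
where $u$ is bounded, $v\in\HS$, and $RSR^*=R^*SR=S$ for
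\begin{equation}\label{RS}
R=\begin{pmatrix}u^*&v^\top\\ v^*&u^\top\end{pmatrix},\qquad
S:=\begin{pmatrix}\one&0\\0&-\one\end{pmatrix}.
\end{equation}
Written out, these are the relations $uu^*-vv^*=u^*u-v^\top\bar v=\one$,
$uv^\top=vu^\top$ and $u^*v=v^\top\bar u$.

\subsection{Main Result}

In terms of the coefficients of $H_t:=H(\Omega_t,B_t,C_t)$, the flow reads
\begin{equation}\label{flow}
\partial_t\Omega_t=-16B_t\bar B_t,\qquad
\partial_tB_t=-2(\Omega_tB_t+B_t\Omega_t^\top),\qquad
\partial_tC_t=-8\|B_t\|_2^2 .
\end{equation}
Section \ref{sec:flow} says what a solution is when $\Omega_0$ is unbounded. The
following is the main theorem of Bach and Bru \cite[Theorem 8]{BB}, together with
their description of the limit objects.

\begin{theorem}[$N$-diagonalization]\label{thm:main}
Assume A1--A3 and either A5 or A6. Then \eqref{flow} has a unique solution on
$[0,\infty)$. The integrals in
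\begin{equation}\label{limits}
\Omega_\infty:=\Omega_0-16\int_0^\infty B_t\bar B_t\dd t,\qquad
C_\infty:=C_0-8\int_0^\infty\|B_t\|_2^2\dd t
\end{equation}
converge, the first in trace norm, and $\Omega_\infty\ge0$. There is a Bogoliubov
transformation $U_\infty$ with
\begin{equation}\label{diag}
U_\infty H_0U_\infty^*=H_\infty:=\dG(\Omega_\infty)+C_\infty .
\end{equation}
It is the strong limit of the unitary operators $U_t$ generated by the flow,
which satisfy $U_tH_0U_t^*=H_t$.
\end{theorem}

\begin{remark}
The arXiv version of \cite{BB} prints $+8$ in the formulas for $C_t$ and
$C_\infty$. This is a slip of sign. By \eqref{diag}, $C_\infty$ is the bottom of
the spectrum of $H_0$, so it cannot exceed the vacuum expectation $C_0$.
\end{remark}

\subsection{Earlier Work}

The problem goes back to Bogoliubov \cite{Bogoliubov}. Friedrichs
\cite{Friedrichs}, Berezin \cite{Berezin}, and Kato and Mugibayashi \cite{KM}
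solved it for bounded $\Omega_0$ with a gap. Unbounded $\Omega_0$ with a gap is
treated in \cite{GS,LNSS}.

After the work of Bach and Bru, Nam, Napi\'orkowski and Solovej \cite{NNS} found
a time-independent proof of diagonalizability; see also Derezi\'nski
\cite{Derezinski} and, for pair interaction models, \cite{MSU}. The hypotheses of
\cite{NNS} are weaker than A5 and allow unbounded $B_0$. We do not claim that
generality. Their proof reduces the problem to a fermionic one through the
operator $\A_0^{1/2}S\A_0^{1/2}$, verifies Shale's condition by an integral
representation of its modulus, and invokes Shale's theorem. A further trace class
estimate is then needed to obtain the identity on Fock space. The present proof
needs none of these steps. It also identifies the diagonal operator with the limit
of the flow, which \cite{NNS} does not address.

From \cite{BB} we take the system \eqref{flow}, the representation
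$B_t=W_tB_0W_t^\top$ used below, and the plan of deducing convergence from the
integrability of $\|B_t\|_2$. Preservation of positivity by a congruence also
occurs there, for the Schur complement
$\Omega_t-4B_t(\Omega_t^\top)^{-1}\bar B_t$. Using instead the customary block
matrix (see, e.g., \cite{NNS}) removes the inverse from the argument. Our
construction of the propagator is the usual one by truncation and bounds on the
particle number; see \cite{GV,LNS} for related results. We have not found Lemma
\ref{lem:convex} in the literature. It was suggested by the solution of Toda-type
flows through factorization of an exponential \cite{Symes}, but the proof does not
use that method.

\section{The Brockett--Wegner Flow for Quadratic Operators}\label{sec:flow}

\subsection{Setup and Intermediate Results}

The maps $E_t(Y):=e^{-2t\Omega_0}Ye^{-2t\Omega_0^\top}$ form a strongly
continuous contraction semigroup on $\HS$. By a \emph{solution} of \eqref{flow}
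we mean a continuous $\HSs$-valued function with
\begin{equation}\label{mild}
B_t=E_t(B_0)+2\int_0^tE_{t-s}\big(\Delta_sB_s+B_s\Delta_s^\top\big)\dd s,\qquad
\Delta_t:=16\int_0^tB_s\bar B_s\dd s ,
\end{equation}
together with $\Omega_t:=\Omega_0-\Delta_t$ and $C_t:=C_0-\frac12\tr\Delta_t$. By
variation of constants, \eqref{mild} holds whenever $B_t$ is continuous in $\HS$
for $t\ge0$ and satisfies \eqref{flow} in $\HS$ for $t>0$. The uniqueness asserted
below therefore shows that our flow is the one considered in \cite{BB}.

\begin{theorem}[Global existence and decay]\label{thm:one}
Assume A1--A3.
\begin{itemize}
\item[\rm(i)] There is a unique solution on $[0,\infty)$. It satisfies
$\Omega_t\ge0$, and $\|B_t\|_2$ is non-increasing.
\item[\rm(ii)] Under A6, $\|B_t\|_2\le e^{-4\mu t}\|B_0\|_2$.
\item[\rm(iii)] Under A5, $\delta:=2\|\Omega_0^{-1}B_0\|<1$, and with
$\kappa:=\sqrt{8(1-\delta^2)}$ we have, for $t>0$,
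\begin{equation}\label{decay}
\|B_t\|_2\le\big\|(\one+\kappa^2t^2\Omega_0^2)^{-1}B_0\big\|_2
\le(\kappa t)^{-1-\varepsilon}\|\Omega_0^{-1-\varepsilon}B_0\|_2 .
\end{equation}
\end{itemize}
\end{theorem}
In \cite[Theorem 6]{BB}, global existence requires A4 as well. The generator of
the unitary flow is
\[
X_t:=[N,H_t]=2\big(Q^*(B_t)-Q(B_t)\big).
\]

\begin{theorem}[The unitary flow and its limit]\label{thm:fock}
Assume A1--A3.
\begin{itemize}
\item[\rm(i)] The problem $\partial_tU_t=X_tU_t$, $U_0=\one$, has a unique strong
solution on $D(N)$. Each $U_t$ is a Bogoliubov transformation, and
$U_tH_0U_t^*=H_t$.
\item[\rm(ii)] If $\int_0^\infty\|B_t\|_2\dd t<\infty$, then $U_t$ and $U_t^*$
converge strongly to $U_\infty$ and $U_\infty^*$, where $U_\infty$ is a
Bogoliubov transformation satisfying \eqref{diag}.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:one}, $\|B_t\|_2$ is bounded and integrable. Hence
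$\|B_t\bar B_t\|_1=\|B_t\|_2^2$ is integrable, the integrals \eqref{limits}
converge, and $\Omega_\infty\ge0$. Now apply Theorem \ref{thm:fock}.
\end{proof}

\subsection{Illustration: A Single Mode}

Let $\h=\mathbb C$, $\Omega_0=\omega>0$ and $B_0=b\in[0,\omega/2]$. Along the
flow, $\Omega_t^2-4B_t^2$ is constant. For $2b<\omega$ we obtain the familiar
values $\Omega_\infty=\sqrt{\omega^2-4b^2}$ and
$C_\infty=C_0-\frac12(\omega-\Omega_\infty)$. For $2b=\omega$ the solution is
$\Omega_t=2B_t=\omega/(1+4\omega t)$, which is not integrable. In this case the
Taylor bound \eqref{taylor} below is an equality, and its quadratic term vanishes.
The inequality in A5 serves to keep that term positive.

\section{Proofs on the One-Particle Hilbert Space}\label{sec:one}

On $\h\oplus\h$ we use the symmetric block operators
\[
\A_t:=\begin{pmatrix}\Omega_t&2B_t\\2\bar B_t&\Omega_t^\top\end{pmatrix},\qquad
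\K_t:=\begin{pmatrix}0&4B_t\\4\bar B_t&0\end{pmatrix}.
\]
The hypotheses enter through two inequalities. Let $f\in D(\Omega_0)$ and
$g\in D(\Omega_0^\top)$. The Cauchy--Schwarz inequality gives
\[
4|\langle\bar B_0f|g\rangle|\le4\|(\Omega_0^\top)^{-1/2}\bar B_0f\|^2
+\langle g|\Omega_0^\top g\rangle .
\]
So A6 yields $\langle f\oplus g|\A_0(f\oplus g)\rangle\ge\mu\|f\|^2$, and A3
yields the same with $\mu=0$. Thus
\begin{equation}\label{hyp1}
\A_0\ge\mu S,\qquad\text{with $\mu=0$ under A3 and $\mu>0$ under A6.}
\end{equation}
Under A5, the operator $T:=\Omega_0^{-1}B_0$ is Hilbert--Schmidt, and
$2\|\bar Tf\|<\|f\|$ for $f\ne0$. A compact operator attains its norm, so
$\delta=2\|T\|<1$ (cf.\ \cite[Remark 4]{BB}). From $B_0=\Omega_0T$ we get
$\bar B_0f=T^*\Omega_0f$, whence
\begin{equation}\label{hyp2}
2\|\bar B_0f\|\le\delta\|\Omega_0f\|,\qquad f\in D(\Omega_0).
\end{equation}

\subsection{Positivity and Decay for Bounded Energies}

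\begin{lemma}[Positivity is preserved]\label{lem:pos}
Let $\Omega_0$ be bounded and $\A_0\ge\mu S$ for some $\mu\ge0$. Then
\eqref{flow} has a smooth solution on $[0,\infty)$, with $\A_t\ge\mu S$ and
$\|B_t\|_2\le e^{-4\mu(t-s)}\|B_s\|_2$ for $t\ge s\ge0$.
\end{lemma}

\begin{proof}
The first two equations of \eqref{flow} define a polynomial vector field on the
real Banach space of pairs $(\Omega,B)$, with $\Omega$ bounded and self-adjoint
and $B\in\HSs$. Consider the maximal solution. Multiplying out the blocks gives
\[
\partial_t\A_t=-\K_t\A_t-\A_t\K_t,\qquad 0=-\K_tS-S\K_t .
\]
Define $R_t$ by
\begin{equation}\label{R}
\partial_tR_t=-\K_tR_t,\qquad R_0=\one .
\end{equation}
By uniqueness for the linear equation $\partial_tY=-\K_tY-Y\K_t$,
\[
\A_t-\mu S=R_t(\A_0-\mu S)R_t^*\ge0 .
\]
The upper left block gives $\Omega_t\ge\mu$. Therefore
\[
\partial_t\|B_t\|_2^2=-4\tr(\bar B_t\Omega_tB_t)-4\tr(B_t\Omega_t^\top\bar B_t)
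\le-8\mu\|B_t\|_2^2 .
\]
So $\|B_t\|_2$ is bounded, $\|\Omega_t\|$ grows at most linearly, and the solution
is global.
\end{proof}

\begin{lemma}[Convexity inequality]\label{lem:convex}
Let $\Omega_0$ be bounded, let $\A_0\ge0$, and let \eqref{hyp2} hold with some
$\delta\in[0,1)$. Put $\kappa^2=8(1-\delta^2)$. Then
$\|B_t\|_2\le\|(\one+\kappa^2t^2\Omega_0^2)^{-1}B_0\|_2$.
\end{lemma}

\begin{proof}
Define the invertible operators $W_t$ by $\partial_tW_t=-2\Omega_tW_t$,
$W_0=\one$. Then $B_t=W_tB_0W_t^\top$, because both sides solve the same linear
equation. Fix $f\in\h$ and put
\[
z:=(W_t^*)^{-1}f,\qquad x:=\Omega_tz,\qquad y:=-2\bar B_tz,\qquad
\phi(t):=\|z\|^2 .
\]
From \eqref{flow} we get
\[
\partial_tz=2\Omega_tz,\qquad\partial_tx=2\Omega_tx+8B_ty,\qquad
\partial_ty=-2\Omega_t^\top y .
\]
Consequently $\phi'=4\langle z|\Omega_tz\rangle$,
$\phi''=16(\|x\|^2-\|y\|^2)$, and
\[
\phi'''=64\big(\langle x|\Omega_tx\rangle+4\re\langle x|B_ty\rangle
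+\langle y|\Omega_t^\top y\rangle\big)
=64\,\langle x\oplus y|\A_t(x\oplus y)\rangle .
\]
This is non-negative by Lemma \ref{lem:pos}. Taylor's formula at $t=0$ gives
\begin{equation}\label{taylor}
\|(W_t^*)^{-1}f\|^2\ge\|f\|^2+4t\langle f|\Omega_0f\rangle
+8t^2\big(\|\Omega_0f\|^2-4\|\bar B_0f\|^2\big).
\end{equation}
By \eqref{hyp2}, the right side is at least $\|L^{-1}f\|^2$, where
$L:=(\one+\kappa^2t^2\Omega_0^2)^{-1/2}$. Taking $f=W_t^*g$, we see that
$L^{-1}W_t^*$ is a contraction. So is its adjoint $W_tL^{-1}$. Since
$B_t=(W_tL^{-1})\,LB_0L^\top\,(W_tL^{-1})^\top$, it follows that
\[
\|B_t\|_2^2\le\|LB_0L^\top\|_2^2
=\tr\big[\big(B_0(L^2)^\top\big)^*L^2B_0\big]\le\|L^2B_0\|_2^2 .
\]
The last step is the Cauchy--Schwarz inequality, together with
$B_0(L^2)^\top=(L^2B_0)^\top$.
\end{proof}

\subsection{Removal of the Energy Cutoff}\label{sec:cutoff}

\begin{proof}[Proof of Theorem \ref{thm:one}]
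Let $B$ and $\tilde B$ solve \eqref{mild} on $[0,\tau]$, with the same $\Omega_0$
but possibly different initial values, and let both be bounded by $b$ in $\HS$.
Put $d(t):=\sup_{s\le t}\|B_s-\tilde B_s\|_2$. Then
$\|\Delta_s\|_1\le16\tau b^2$ and
$\|\Delta_s-\tilde\Delta_s\|_1\le32\tau b\,d(s)$. Hence \eqref{mild} gives
$d(t)\le d(0)+192\tau b^2\int_0^td(s)\dd s$, and by Gr\"onwall's lemma
\begin{equation}\label{stab1}
d(\tau)\le e^{192\tau^2b^2}\|B_0-\tilde B_0\|_2 .
\end{equation}
This proves uniqueness.

For an integer $n\ge\mu$ let $P$ be the spectral projection of $\Omega_0$ onto
$[0,n]$, and put
\[
\Omega_0^{(n)}:=\Omega_0P+n(\one-P),\qquad B_0^{(n)}:=PB_0P^\top,\qquad
C_0^{(n)}:=C_0 .
\]
These data inherit \eqref{hyp1} and \eqref{hyp2}. Indeed, with
$\mathcal P:=P\oplus P^\top$,
\[
\A_0^{(n)}-\mu S=\mathcal P(\A_0-\mu S)\mathcal P+(n-\mu S)(\one-\mathcal P)\ge0,
\]
and $2\|P^\top\bar B_0Pf\|\le\delta\|\Omega_0Pf\|\le\delta\|\Omega_0^{(n)}f\|$.
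Let $(\Omega_t^{(n)},B_t^{(n)},C_t^{(n)})$ be the solution given by Lemma
\ref{lem:pos}.

The vector field is tangent to the closed affine subspace of pairs
$(\Omega_0^{(n)}-\Delta,B)$ with $\Delta=P\Delta P$ and $B=PBP^\top$, so the
solution stays there. On the range of $P$ the operators $\Omega_0^{(n)}$ and
$\Omega_0$ agree. Hence $B^{(n)}$ solves \eqref{mild} with the original operator
$\Omega_0$ and the initial value $B_0^{(n)}$.

Now $\|B_t^{(n)}\|_2\le\|B_0\|_2$, and $B_0^{(n)}\to B_0$ in $\HS$. By
\eqref{stab1}, $B^{(n)}$ converges in $\HS$, locally uniformly in time, to a
solution $B$ of \eqref{mild}. Moreover $\Delta_t^{(n)}\to\Delta_t$ in trace norm,
so that
\begin{equation}\label{conv}
C_t^{(n)}\to C_t,\qquad\Omega_t^{(n)}f\to\Omega_tf\quad\text{for }f\in D(\Omega_0).
\end{equation}
The bounds of Lemma \ref{lem:pos} pass to the limit and give (i) and (ii). Under
A5, Lemma \ref{lem:convex} gives
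\[
\|B_t^{(n)}\|_2\le\|P(\one+\kappa^2t^2\Omega_0^2)^{-1}B_0P^\top\|_2 ,
\]
and the first inequality in \eqref{decay} follows. The second holds because
$(1+s^2)^{-1}\le s^{-1-\varepsilon}$ for $s>0$ and $0<\varepsilon\le1$.
\end{proof}

\section{Proofs on the Boson Fock Space}\label{sec:fock}

Put $M:=N+2$, and let $\Pi_m$ be the projection onto the vectors with at most $m$
particles. We equip $\Sm:=\bigcap_pD(M^p)\supset\D$ with the norms
$\|M^p\psi\|$, $p=0,1,2,\dots$. The operator $X(B):=2(Q^*(B)-Q(B))$ is
antisymmetric on $\Sm$, is real-linear in $B$, and changes the particle number by
two. By \eqref{sector} there are constants $c_p$ such that, on $\Sm$,
\begin{equation}\label{Xbounds}
\|M^pX(B)\psi\|\le c_p\|B\|_2\|M^{p+1}\psi\|,\qquad
\|[M^p,X(B)]\psi\|\le c_p\|B\|_2\|M^p\psi\| .
\end{equation}

\subsection{The Unitary Propagator}

\begin{lemma}[Construction of the propagator]\label{lem:prop}
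Let $B:[0,\infty)\to\HSs$ be continuous, $X_t:=X(B_t)$ and
$\beta_t:=\int_0^t\|B_r\|_2\dd r$. There are unitary operators $U_t$, with
$U_0=\one$, such that for $\psi\in\Sm$ and all $p$,
\begin{equation}\label{moments}
\max\{\|M^pU_t\psi\|,\|M^pU_t^*\psi\|\}\le e^{c_p\beta_t}\|M^p\psi\| .
\end{equation}
Moreover $\partial_tU_t\psi=X_tU_t\psi$ in every norm of $\Sm$, and
$\partial_tU_t^*\psi=-U_t^*X_t\psi$ in $\Fb$.
\end{lemma}

\begin{proof}
The operators $X_t^m:=\Pi_mX_t\Pi_m$ are bounded, anti-self-adjoint and norm
continuous in $t$. They generate unitary propagators $U^m_{t,s}$, $s,t\ge0$, which
are the identity on $\ker\Pi_m$ and therefore preserve $\Sm$. For
$\chi=U_{t,s}^m\psi$ we have
$\partial_t\|M^p\chi\|^2=2\re\langle M^p\chi|[M^p,X_t^m]\chi\rangle$. By
\eqref{Xbounds} and Gr\"onwall's lemma,
\begin{equation}\label{moments2}
\|M^pU^m_{t,s}\psi\|\le e^{c_p|\beta_t-\beta_s|}\|M^p\psi\| .
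\end{equation}
As $X_t-X_t^m$ vanishes on the range of $\Pi_{m-2}$, we also have
$\|(X_t-X_t^m)\chi\|\le2c_0m^{-1}\|B_t\|_2\|M^2\chi\|$ for $\chi\in\Sm$. Insert
these two bounds into Duhamel's formula
\[
(U^m_{t,s}-U^l_{t,s})\psi=\int_s^tU^m_{t,r}(X_r^m-X_r^l)U^l_{r,s}\psi\dd r .
\]
It follows that $U^m_{t,s}\psi$ converges as $m\to\infty$, locally uniformly in
$s$ and $t$. By \eqref{moments2} and
\begin{equation}\label{interp}
\|M^p\chi\|^2\le\|\chi\|\,\|M^{2p}\chi\| ,
\end{equation}
it does so in every norm of $\Sm$. The limits extend to isometries $U_{t,s}$ with
$U_{t,s}U_{s,t}=\one$, and these are thus unitary. Put $U_t:=U_{t,0}$. In the
limit, \eqref{moments2} becomes \eqref{moments}, and the integral equations for
$U^m_{t,0}$ and $U^m_{0,t}$ become
\begin{equation}\label{inteq}
U_t\psi=\psi+\int_0^tX_rU_r\psi\dd r,\qquad
U_t^*\psi=\psi-\int_0^tU_r^*X_r\psi\dd r .
\end{equation}
The first integrand is continuous in every norm of $\Sm$, and the second is
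continuous in $\Fb$.
\end{proof}

By \eqref{moments} with $p=1$, the first equation in \eqref{inteq} extends to
$\psi\in D(N)$. Any $D(N)$-valued solution of $\partial_t\chi_t=X_t\chi_t$ has
constant norm, so solutions are unique and $\chi_t=U_t\chi_0$. If $\tilde U_t$ is
the propagator of a second function $\tilde B$, then differentiating
$\tilde U_t^*U_t\psi$ gives
\begin{equation}\label{stab2}
\|(U_t-\tilde U_t)\psi\|\le c_0e^{c_1\beta_t}\|M\psi\|
\int_0^t\|B_r-\tilde B_r\|_2\dd r,\qquad\psi\in\Sm .
\end{equation}

\subsection{Conjugation at Finite Times}

\begin{proof}[Proof of Theorem \ref{thm:fock} (i)]
Let $B_t$ be the solution from Theorem \ref{thm:one}, and let $U_t$ be its
propagator. Suppose that $O_t$ maps $\Sm$ into itself, that $O_tM^{-1}$ is bounded
and continuously differentiable in norm, and that $\partial_tO_t=[X_t,O_t]$ on
$\Sm$. Then $\chi_t=O_tU_t\psi$ solves $\partial_t\chi_t=X_t\chi_t$ for
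$\psi\in\Sm$. By uniqueness,
\begin{equation}\label{intertwine}
O_tU_t=U_tO_0\quad\text{on }\Sm .
\end{equation}
We apply this twice. The canonical commutation relations give, on $\Sm$ and for
bounded self-adjoint $\Omega$,
\begin{gather}
[a(f),Q^*(B)]=2a^*(B\bar f),\label{ccr1}\\
[\dG(\Omega),Q^*(B)]=Q^*(\Omega B+B\Omega^\top),\qquad
[Q(B),Q^*(B)]=4\dG(B\bar B)+2\|B\|_2^2 .\label{ccr2}
\end{gather}

\emph{The fields.} Put $\Phi(f\oplus g):=a^*(f)+a(\bar g)$. By \eqref{ccr1} and
its adjoint, $[X_t,\Phi(F)]=-\Phi(\K_tF)$ for $F\in\h\oplus\h$. Define $R_t$ by
\eqref{R}, which involves only the bounded operators $\K_t$. Then
$O_t=\Phi(R_tF)$ satisfies $\partial_tO_t=[X_t,O_t]$, so
\begin{equation}\label{fields}
\Phi(R_tF)\,U_t=U_t\,\Phi(F)\quad\text{on }\Sm .
\end{equation}
Since $\K_t$ commutes with $f\oplus g\mapsto\bar g\oplus\bar f$, the operator
$R_t$ has the form \eqref{RS}. Since $\K_t$ anticommutes with $S$, we have
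$R_tSR_t^*=S$, and then $R_t^*SR_t=S$ because $R_t$ is invertible. Furthermore,
\begin{equation}\label{RHS}
\|\partial_tR_t\|_2\le\|\K_t\|_2\|R_t\|\le4\sqrt2\,\|B_t\|_2\,e^{4\beta_t},
\end{equation}
so $R_t-\one$ is Hilbert--Schmidt. Taking $F=0\oplus\bar f$ in \eqref{fields}
gives \eqref{bog} on $\Sm$. This extends to $D(N^{1/2})$, because $a(f)$ is closed
and the right side of \eqref{bog} is bounded relative to $N^{1/2}$. Thus $U_t$ is
a Bogoliubov transformation.

\emph{The Hamiltonian.} If $\Omega_0$ is bounded, then \eqref{ccr2} gives
\[
[X_t,H_t]=-16\dG(B_t\bar B_t)-2Q^*(\Omega_tB_t+B_t\Omega_t^\top)
-2Q(\Omega_tB_t+B_t\Omega_t^\top)-8\|B_t\|_2^2 .
\]
By \eqref{flow} this equals $\partial_tH_t$, so \eqref{intertwine} holds for
$O_t=H_t$. For general $\Omega_0$ we apply this to the flows of Section
\ref{sec:cutoff}, whose Hamiltonians and propagators we denote by $H_t^{(n)}$ and
$U_t^{(n)}$. For $\varphi,\psi\in\D$ we obtain
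$\langle H_t^{(n)}\varphi|U_t^{(n)}\psi\rangle
=\langle\varphi|U_t^{(n)}H_0^{(n)}\psi\rangle$.
As $n\to\infty$, we have $U_t^{(n)}\to U_t$ strongly by \eqref{stab2}, and
$H_t^{(n)}\to H_t$ pointwise on $\D$ by \eqref{conv} and \eqref{sector}. Hence
\begin{equation}\label{weak}
\langle H_t\varphi|U_t\psi\rangle=\langle\varphi|U_tH_0\psi\rangle,\qquad
\varphi,\psi\in\D .
\end{equation}
By Proposition \ref{prop:sa}, $\D$ is a core for both $H_t$ and $H_0$. So
\eqref{weak} gives $U_t\psi\in D(H_t)$ and $H_tU_t\psi=U_tH_0\psi$, and then
$U_tH_0U_t^*\subset H_t$. Both operators are self-adjoint, so they are equal.
\end{proof}

\subsection{The Limit of Infinite Time}

\begin{proof}[Proof of Theorem \ref{thm:fock} (ii)]
Now $\beta_t$ is bounded. By \eqref{Xbounds} and \eqref{moments}, both integrands
in \eqref{inteq} are integrable on $[0,\infty)$. Hence $U_t$ and $U_t^*$ converge
strongly. Their limits are isometries and adjoint to each other, so $U_\infty$ is
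unitary. By \eqref{moments} and \eqref{interp}, $U_t\psi$ and $U_t^*\psi$ converge
in every norm of $\Sm$ when $\psi\in\Sm$. By \eqref{RHS}, $R_t-\one$ converges in
Hilbert--Schmidt norm. Thus \eqref{fields} and the algebraic properties of $R_t$
hold at $t=\infty$, and $U_\infty$ is a Bogoliubov transformation as before.

Finally, $\|B_t\|_2$ is non-increasing and integrable, so it tends to zero and is
square-integrable. Therefore $H_t\varphi\to H_\infty\varphi$ for $\varphi\in\D$.
So \eqref{weak} holds at $t=\infty$, and the argument after \eqref{weak} gives
\eqref{diag}.
\end{proof}

\section{Appendix}

\subsection{Essential Self-Adjointness}\label{app:sa}

The following is Carleman's argument for Jacobi matrices; compare \cite{Falconi}.

\medskip
\begin{proof}[Proof of Proposition \ref{prop:sa}]
Put $V:=Q^*(B)+Q(B)$, and let $\psi$ be an eigenvector of the adjoint of
$(\dG(\Omega)+V+C)|_\D$ with eigenvalue $\pm i$. The space $\Pi_m\D$ is a core for
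$\dG(\Omega)$ on the range of $\Pi_m$. Testing against it shows that
$\Pi_m\psi\in D(\dG(\Omega))$ and
\[
(\dG(\Omega)+C)\Pi_m\psi+\Pi_mV\Pi_{m+2}\psi=\pm i\,\Pi_m\psi .
\]
Take the imaginary part of the scalar product with $\Pi_m\psi$. By \eqref{sector},
for $m\ge2$,
\[
\|\Pi_m\psi\|^2=\big|\im\langle\Pi_m\psi|Q(B)(\Pi_{m+2}-\Pi_m)\psi\rangle\big|
\le(m+2)\|B\|_2\,\|(\Pi_{m+2}-\Pi_{m-2})\psi\|^2 .
\]
The last factor is summable in $m$, so $\sum_m\|\Pi_m\psi\|^2/(m+2)<\infty$. This
is impossible for $\psi\ne0$.
\end{proof}

\subsection{Quasi-Diagonalization under Condition A4}

Bach and Bru also obtain a weaker form of convergence under A1--A4
\cite[Theorems 6 and 7]{BB}. It is not needed for Theorem \ref{thm:main}. We
record it because their trace computation now has to be made only for bounded
operators.

\begin{proposition}[Strong resolvent convergence]
Under A1--A4 we have
$4\int_0^\infty\|B_t\|_2^2\dd t\le\gamma:=\|\Omega_0^{-1/2}B_0\|_2^2$, and
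$U_tH_0U_t^*\to H_\infty$ in the strong resolvent sense.
\end{proposition}

\begin{proof}
Consider a flow from Section \ref{sec:cutoff}, and drop the index $n$. For
$\eta>0$ put $\rho_t:=(\Omega_t+\eta)^{-1}$ and $G_t:=\bar B_t\rho_tB_t\ge0$, so
that $\tr G_0\le\gamma$. Testing $\A_t\ge0$ on $(-2\rho_tB_tg)\oplus g$ gives
$\Omega_t^\top\ge4G_t$. By \eqref{flow},
\[
\partial_t\tr G_t=-4\tr\big[(\Omega_t^\top-4G_t)G_t\big]
-4\tr(\bar B_t\Omega_t\rho_tB_t)\le-4\tr(\bar B_t\Omega_t\rho_tB_t)\le0 .
\]
Hence $\tr G_t\le\gamma$. Since
$\tr(\bar B_t\Omega_t\rho_tB_t)=\|B_t\|_2^2-\eta\tr G_t$, integration gives
$4\int_0^t\|B_s\|_2^2\dd s\le\gamma(1+4\eta t)$. Let $\eta\to0$, then
$n\to\infty$, then $t\to\infty$. This proves the first claim.

It follows that $\|B_t\|_2\to0$ and that the integrals \eqref{limits} converge. So
$H_t\to H_\infty$ pointwise on $\D$. Pointwise convergence of self-adjoint
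operators on a common core implies strong resolvent convergence
\cite[Theorem VIII.25(a)]{RS}.
\end{proof}

\end{document}
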